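\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\M{\mathfrak{M}^1}
\def\m{\mathfrak m}

\begin{document}

\title{Energy integrals on ellipsoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p<2$ and a linear operator $T$ on $\ell_2^n$, Carando, Galicer and Pinasco proved that
$$
\sup \int_{T(B_2^n)}\int_{T(B_2^n)} \|x-y\|_2^p\,d\mu(x)d\mu(y)=\m_p\,\pi_p(T)^p .
$$
Here $\mu$ ranges over the signed measures of mass one, $\m_p$ is the same supremum for $[-1,1]$, and $\pi_p$ is the $p$-summing norm. We give a short, self-contained proof. Symmetrizing and smoothing a measure on the line does not decrease its energy, and the resulting density is exactly the marginal of an explicit measure on a ball. Their asymptotic estimates for $\ell_r$-distances, for $\ell_q$-balls and for embeddings in Hilbert spheres then follow in a few lines each.
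\end{abstract}

\maketitle

\section{Introduction}

Integrals of the type
$$
\int_K\int_K d(x,y)^p\,d\mu(x)d\mu(y),
$$
where $d$ is a distance on a compact set $K\subset\R^n$, link potential theory with metric geometry. Let $\M(K)$ be the set of finite signed Borel measures on $K$ with $\mu(K)=1$. The supremum of the integral above over $\M(K)$ is the \emph{$p$-maximal energy} $M_p(K,d)$. Following \cite{CGP}, we write $d_r(x,y)=\|x-y\|_r$, denote the unit ball of $\ell_q^n$ by $B_q^n$, and put
$$
\m_p=M_p([-1,1],d_2).
$$

The first exact values were found for $p=1$. Alexander and Stolarsky \cite{AS} showed that $\m_1=1$, Alexander \cite{Ale} treated the three-dimensional ball, and Hinrichs, Nickolas and Wolf \cite{HNW} treated balls of every dimension. Carando, Galicer and Pinasco \cite[Theorem 2.1]{CGP} then covered all ellipsoids and all $0<p<2$, proving that
\begin{equation}\label{main}
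M_p(T(B_2^n),d_2)=\m_p\,\pi_p(T)^p .
\end{equation}
For balls, an equivalent question appears in geostatistics, where it goes back to Matheron (see \cite{CD}): for which $C$ is the kernel $C-\|x-y\|_2^p$ positive definite on the ball? Gneiting \cite{Gne} gave a solution for $p=1$ based on Matheron's turning bands operator and Rudin's extension theorem.

The upper bound in \eqref{main} comes from averaging over projections onto lines. We keep this step from \cite{HNW,CGP}. The difficulty is the lower bound, which needs a measure on the ball whose projections are all nearly optimal. In \cite{CGP} the one-dimensional problem is first reduced to atomic measures, and then to symmetric ones by a uniqueness theorem from \cite{AS}. Each pair of atoms is approximated by projections of the measures constructed in \cite[Lemmas 2.8 and 2.9]{HNW}. Finally, one passes to the limit using the $w^*$-sequential continuity of the energy.

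In this note we replace these four steps by two short computations. The first shows that symmetrizing and mollifying a measure on the line loses no energy, so no convergence of measures has to be considered. The second shows that a smooth even density $f$ with compact support is \emph{exactly} a projection, namely of the radial density
$$
\Big(-\frac1{2\pi r}\frac{d}{dr}\Big)^n f(r),\qquad r=\|z\|_2,\quad z\in\R^{2n+1}.
$$
Projecting this density to $\R^n$ gives the required measure.

Both tools are classical. The first rests on the Fourier representation of $|u|^p$, familiar from the work of von Neumann and Schoenberg \cite{NS}. The second is the inversion of the Radon transform for radial functions in odd dimensions \cite[Chapter I]{Hel}. The operator involved is also known as Matheron's \emph{descente}, or as a dimension walk (see \cite[Chapter 9]{Wen}, and \cite{RQS} for related inversion formulas). Our contribution is to combine them into a proof of \eqref{main}, which is given in full in Section~\ref{sec-euclid}.

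\medskip

Maximal energies also determine the smallest Hilbert sphere containing an isometric copy of a snowflaked space $(K,d_2^\alpha)$. In Sections~\ref{sec-r}--\ref{sec-emb} we recover the results of \cite{CGP} on this problem, together with their estimates for $M_p(B_2^n,d_r)$ and $M_p(B_q^n,d_2)$.

\section{Energy integrals: the proofs}

\subsection{Energy integrals for the Euclidean distance}\label{sec-euclid}

Throughout, $0<p<2$. Recall that the $p$-summing norm $\pi_p(T)$ of an operator $T$ on $\ell_2^n$ is the least $C\ge0$ such that
\begin{equation}\label{summing}
\sum_i\|Tx_i\|_2^p\le C^p\sup_{\theta\in S^{n-1}}\sum_i|\langle x_i,\theta\rangle|^p
\end{equation}
for every finite family $(x_i)$ in $\R^n$.

\begin{theorem}[Carando, Galicer and Pinasco]\label{thm}
For every linear operator $T:\ell_2^n\to\ell_2^n$ and every $0<p<2$,
$$
M_p(T(B_2^n),d_2)=\m_p\,\pi_p(T)^p .
$$
\end{theorem}

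Let $\lambda$ be the uniform probability measure on $S^{n-1}$. For $s>0$ put
$$
b_s=\Big(\int_{S^{n-1}}|t_1|^s\,d\lambda(t)\Big)^{-1}
=\frac{\sqrt\pi\,\Gamma(\frac{n+s}2)}{\Gamma(\frac{s+1}2)\,\Gamma(\frac n2)} .
$$
By Lemma~\ref{lem-pi} below, the case of the identity operator reads as follows.

\begin{corollary}\label{cor}
For every $n$ and $0<p<2$ we have $M_p(B_2^n,d_2)=\m_p\,b_p$.
\end{corollary}

We fix some notation for the proof. For a compactly supported finite signed measure $\mu$ on a Euclidean space, let
$$
I(\mu)=\iint\|x-y\|_2^p\,d\mu(x)d\mu(y).
$$
Dilating $\mu$ by a factor $a\geq0$ multiplies $I(\mu)$ by $a^p$. We identify a density $f$ on $\R$ with the measure $f(u)\,du$. If $\mu$ is a measure on $\R^n$ and $t\in\R^n$, then $\mu_t$ is the image of $\mu$ under $x\mapsto\langle x,t\rangle$. The rotation invariance of $\lambda$ gives
\begin{equation}\label{norm}
\|x\|_2^p=b_p\int_{S^{n-1}}|\langle x,t\rangle|^p\,d\lambda(t),
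\end{equation}
and hence, by Fubini's theorem,
\begin{equation}\label{average}
I(\mu)=b_p\int_{S^{n-1}}I(\mu_t)\,d\lambda(t).
\end{equation}

The first lemma only identifies the constant. It is well known (see \cite{Gar} or \cite[Proposition 10.4]{TJ}), and we include the proof for completeness.

\begin{lemma}\label{lem-pi}
We have $\pi_p(T)^p=b_p\int_{S^{n-1}}\|T^*t\|_2^p\,d\lambda(t)$.
\end{lemma}

\begin{proof}
By \eqref{norm}, $\|Tx\|_2^p=b_p\int|\langle x,T^*t\rangle|^p\,d\lambda(t)$. Summing over $x=x_i$ gives the inequality $\le$. Integrating in $x$ instead gives the first equality in
$$
\int\|T^*t\|_2^p\,d\lambda(t)=\int\|Tx\|_2^p\,d\lambda(x)
\le\pi_p(T)^p\sup_{\theta\in S^{n-1}}\int|\langle x,\theta\rangle|^p\,d\lambda(x)
=\frac{\pi_p(T)^p}{b_p}.
$$
The inequality is \eqref{summing} applied to Riemann sums, which converge uniformly in $\theta$.
\end{proof}

The next two lemmas give the lower bound. Let $\mathcal D_R$ be the space of real, even $C^\infty$ functions on $\R$ that vanish outside $[-R,R]$.

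\begin{lemma}\label{lem-smooth}
Given $\nu\in\M([-1,1])$ and $R>1$, there is $f\in\mathcal D_R$ with $\int f=1$ and $I(f)\ge I(\nu)$.
\end{lemma}

\begin{proof}
The integral $\int_\R(1-\cos su)|s|^{-1-p}\,ds$ converges because $0<p<2$. By scaling, it equals $|u|^p/\kappa$ for a constant $\kappa>0$. Let $\eta$ be a compactly supported finite signed measure on $\R$, and put $\widehat\eta(s)=\int e^{isu}\,d\eta(u)$. Fubini's theorem applies since $I(|\eta|)<\infty$, and gives
\begin{equation}\label{fourier}
I(\eta)=\kappa\int_\R\frac{\eta(\R)^2-|\widehat\eta(s)|^2}{|s|^{1+p}}\,ds .
\end{equation}
Choose a probability density $\psi\in\mathcal D_{R-1}$ and set
$$
f(u)=\int\frac{\psi(u-v)+\psi(u+v)}2\,d\nu(v).
$$
Then $f\in\mathcal D_R$, $\int f=1$ and $|\widehat f\,|=|\widehat\psi|\,|\operatorname{Re}\widehat\nu|\le|\widehat\nu|$. So $I(f)\ge I(\nu)$ by \eqref{fourier}.
\end{proof}

\begin{lemma}\label{lem-lift}
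Given $f\in\mathcal D_R$, there is a finite signed measure $\mu$ on $RB_2^n$ such that $\mu_t=f$ for every $t\in S^{n-1}$.
\end{lemma}

\begin{proof}
For $g\in\mathcal D_R$ we have $g'(0)=0$, so we may define
$$
Dg(u)=-\frac{g'(u)}{2\pi u}=-\frac1{2\pi}\int_0^1g''(su)\,ds .
$$
The first expression vanishes for $|u|>R$, and the second is smooth and even on all of $\R$. Thus $Dg\in\mathcal D_R$. In polar coordinates,
$$
\int_{\R^2}Dg\Big(\sqrt{u^2+\|y\|_2^2}\Big)\,dy=2\pi\int_{|u|}^\infty Dg(r)\,r\,dr=g(u).
$$
Using this $n$ times, we get
$$
\int_{\R^{2n}}D^nf\Big(\sqrt{u^2+\|y\|_2^2}\Big)\,dy=f(u).
$$
So the measure $D^nf(\|z\|_2)\,dz$ on $RB_2^{2n+1}$ has marginal $f$ along the first axis. Being rotation invariant, it has marginal $f$ along every unit vector. Let $\mu$ be its image under the projection onto the first $n$ coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
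We may assume $T\ne0$. If $\mu\in\M(T(B_2^n))$, then $\mu_t$ has mass one and is supported in $[-\|T^*t\|_2,\|T^*t\|_2]$. Hence $I(\mu_t)\le\m_p\|T^*t\|_2^p$. By \eqref{average} and Lemma~\ref{lem-pi}, $I(\mu)\le\m_p\,\pi_p(T)^p$.

Conversely, let $\nu\in\M([-1,1])$ and $R>1$. Take $f$ from Lemma~\ref{lem-smooth} and then $\mu$ from Lemma~\ref{lem-lift}. The mass of $\mu$ is $\int f=1$, so its image $\eta$ under $T/R$ belongs to $\M(T(B_2^n))$. For every $t\in\R^n$, the measure $\eta_t=\mu_{T^*t/R}$ is the dilation of $f$ by the factor $\|T^*t\|_2/R$. Therefore
\begin{equation}\label{lower}
I(\eta_t)=R^{-p}\|T^*t\|_2^p\,I(f)\ge R^{-p}\|T^*t\|_2^p\,I(\nu).
\end{equation}
By \eqref{average} and Lemma~\ref{lem-pi},
$$
M_p(T(B_2^n),d_2)\ge I(\eta)\ge R^{-p}\,\pi_p(T)^p\,I(\nu).
$$
Let $R\to1$ and take the supremum over $\nu$.
\end{proof}

The rest of the note concerns applications. The proof above did not require $\m_p$ to be finite, but the asymptotic estimates do. This known fact also follows from \eqref{fourier}.

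\begin{proposition}\label{finite}
We have $0<\m_p<\infty$.
\end{proposition}

\begin{proof}
The measure $\frac12(\delta_{-1}+\delta_1)$ has positive energy. For the upper bound, fix a $C^\infty$ probability density $\psi$ supported in $[-1,1]$. Choose $h\in C_c^\infty(\R)$ that agrees on $[-1,1]$ with the smooth function $\psi*|\cdot|^p$. If $\nu\in\M([-1,1])$, then $\eta=\nu-\psi$ has mass zero. By Fourier inversion, \eqref{fourier} and completing the square,
\begin{align*}
I(\nu)-I(\psi)=2\int h\,d\eta+I(\eta)
&\le\int_\R\Big(\frac{|\widehat h|\,|\widehat\eta|}{\pi}-\frac{\kappa|\widehat\eta|^2}{|s|^{1+p}}\Big)ds\\
&\le\frac1{4\pi^2\kappa}\int_\R|\widehat h(s)|^2|s|^{1+p}\,ds .
\end{align*}
The last integral is finite and independent of $\nu$.
\end{proof}

\subsection{Energy integrals for the $\ell_r$-distance}\label{sec-r}

We write $\asymp$ for two-sided estimates with positive constants independent of $n$. Stirling's formula gives $b_s\asymp n^{s/2}$ for each $s>0$. The following statement contains \cite[Theorem 2.6]{CGP}. As in that paper, a stable measure takes the place of $\lambda$.

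\begin{theorem}
If $1\le r\le2$ and $0<p<r$, then
$$
M_p(B_2^n,d_r)=\m_p\,b_p\int_{S^{n-1}}\|x\|_r^p\,d\lambda(x)\asymp n^{p/r}.
$$
\end{theorem}

\begin{proof}
There is a probability measure on $\R^n$ with Fourier transform $\exp(-\|x\|_r^r)$, and its $p$-th moments are finite \cite[Section 6.4]{AK}. Under this measure $\langle x,t\rangle$ has the law of $\|x\|_r\,t_1$. So a positive multiple $\sigma$ of it satisfies $\|x\|_r^p=\int|\langle x,t\rangle|^p\,d\sigma(t)$, and the energy of $\mu\in\M(B_2^n)$ for the distance $d_r$ equals $\int I(\mu_t)\,d\sigma(t)$. The bound $I(\mu_t)\le\m_p\|t\|_2^p$, together with \eqref{lower} for the identity operator, gives
$$
M_p(B_2^n,d_r)=\m_p\int\|t\|_2^p\,d\sigma(t)=\m_p\,b_p\int\|x\|_r^p\,d\lambda(x).
$$
The second equality follows from \eqref{norm} and Fubini's theorem. For $x\in S^{n-1}$, the power mean inequality gives
$$
n^{p/r-1}\sum_i|x_i|^p\le\|x\|_r^p\le n^{p/r-p/2}.
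$$
Thus $\m_p\,n^{p/r}\le M_p(B_2^n,d_r)\le\m_p\,b_p\,n^{p/r-p/2}\asymp n^{p/r}$.
\end{proof}

\subsection{Energy integrals on $\ell_q$-balls}

Next we recover \cite[Theorem 2.11]{CGP}. The lower bound by an inscribed ball is taken from that paper.

\begin{theorem}\label{thm-q}
If $1<q\le2$, $\frac1q+\frac1{q'}=1$ and $0<p<2$, then $M_p(B_q^n,d_2)\asymp n^{p/q'}$.
\end{theorem}

\begin{proof}
For $\mu\in\M(B_q^n)$, the measure $\mu_t$ is supported in $[-\|t\|_{q'},\|t\|_{q'}]$. Since $p<q'$, formula \eqref{average} and Jensen's inequality give
$$
I(\mu)\le\m_p\,b_p\int\|t\|_{q'}^p\,d\lambda(t)\le\m_p\,b_p\,(n/b_{q'})^{p/q'}\asymp n^{p/q'}.
$$
Since $B_q^n$ contains $n^{1/2-1/q}B_2^n$, Corollary~\ref{cor} gives
\[
M_p(B_q^n,d_2)\ge\m_p\,b_p\,n^{p/2-p/q}\asymp n^{p/q'}.\qedhere
\]
\end{proof}

\subsection{Embeddings in Hilbert spheres}\label{sec-emb}

Let $0<\alpha<1$. The \emph{Schoenberg radius} $\rho_\alpha(K)$ is the least radius of a sphere in $\ell_2$ that contains an isometric copy of $(K,d_2^\alpha)$. The first formula below is due to Alexander and Stolarsky \cite{AS} for $\alpha=1/2$. The general case and its two consequences appear in \cite[Section 2.4]{CGP}.

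\begin{theorem}
For every nonempty compact set $K\subset\R^n$ we have $\rho_\alpha(K)^2=\frac12M_{2\alpha}(K,d_2)$. In particular,
$$
\rho_\alpha(B_2^n)=\sqrt{\m_{2\alpha}\,b_{2\alpha}/2}
\qquad\text{and}\qquad
\rho_\alpha(B_q^n)\asymp n^{\alpha/q'}\quad(1<q\le2).
$$
\end{theorem}

\begin{proof}
Put $p=2\alpha$. A map $j:K\to\ell_2$ embeds $(K,d_2^\alpha)$ isometrically in the sphere of radius $R$ about the origin exactly when
$$
\langle j(x),j(y)\rangle=R^2-\tfrac12\|x-y\|_2^p\qquad(x,y\in K).
$$
A continuous symmetric kernel on $K$ is the Gram kernel of a map into $\ell_2$ if and only if it is positive semidefinite. Here this means that $I(\mu)\le2R^2\mu(K)^2$ for every finite signed measure $\mu$ on $K$. By homogeneity and continuity it suffices to test measures of mass one, so the condition is $M_p(K,d_2)\le2R^2$. The two consequences follow from Corollary~\ref{cor} and Theorem~\ref{thm-q}.
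\end{proof}

\end{document}
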